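\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Wasserstein contraction down to the critical diffusivity]{Dimension-free Wasserstein contraction of SDEs and projected Euler schemes down to the critical diffusivity}
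\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider high-dimensional Langevin SDEs with local interactions and a super-linear drift, where the potential may be non-convex in every coordinate. We prove that the $L^2$-Wasserstein distance between two arbitrary solutions contracts exponentially, uniformly in the dimension and the boundary conditions, if and only if the conditional Gibbs measures have a uniform spectral gap. Every rate below their log-Sobolev constant is attained. The contraction extends to all $L^p$-Wasserstein distances with $p<\infty$, to small non-gradient perturbations, and to the projected Euler scheme, uniformly in the step size. Neither high diffusivity nor weak interaction is assumed. For the lattice Ginzburg--Landau equation, the threshold for dimension-free contraction is exactly the critical diffusivity of the equilibrium phase transition. Above it, the scheme has $L^2$-Wasserstein bias $O(\delta\sqrt d)$, and time averages of local observables obey dimension-free error bounds.
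\end{abstract}

\maketitle

\section{Background, main results and applications}

\subsection{Background}
A Markov semigroup $(P_t)$ on $\R^d$ is weakly $L^p$-Wasserstein contractive if
\begin{equation}\label{eq:contr}
\W_p(\mu P_t,\nu P_t)\le C\e^{-\lambda t}\,\W_p(\mu,\nu)\qquad\text{for all }t\ge0\text{ and all }\mu,\nu .
\end{equation}
The case $p=2$ is especially useful for sampling, as it yields Poincar\'e inequalities, concentration, and error bounds that are uniform in time. For drifts dissipative only at large distances, Eberle \cite{Eb} proved \eqref{eq:contr} with $p=1$, and Wang \cite{Wa} reached $p>1$ for a class of negatively curved semigroups. Under a high diffusivity assumption, synchronous coupling gives the case $p=2$ for SDEs \cite{Mo}, for Euler schemes \cite{LMM}, and, in the work of Bao and Hao \cite{BH} from which we start, for tamed and projected Euler schemes. The scope of that coupling is examined further in \cite{Mo2}. Langevin diffusions with a semiconvex potential that is dissipative at large separations are treated in the recent preprint \cite{Pre}.

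In many high-dimensional models every coordinate carries its own double well. The Ginzburg--Landau model, a test case for tamed schemes in \cite{BDMS}, is the standard example. Dissipativity then sets in only at distances of order $\sqrt d$, so constants expressed through that distance degenerate with $d$. The dimension-free estimates known to us for such systems are perturbative: they require weak interaction \cite{Eb} or high diffusivity \cite{Mo,LMM}. Some restriction is unavoidable, because of phase transitions. This leads to the question answered here: \emph{how much diffusivity does dimension-free contraction really need?}

Convergence to equilibrium is much better understood. For lattice systems, uniform spectral gaps, uniform log-Sobolev inequalities and spatial mixing are equivalent \cite{SZ,LY,Yo}. For the Ginzburg--Landau model, the log-Sobolev inequality holds up to the critical point \cite{BD}; see \cite{BDW} for the resulting ergodicity in the continuum. A log-Sobolev inequality is known to give \eqref{eq:contr} with $p=2$ when $\nu$ is the equilibrium \cite{Wa}. However, two initial points that differ in one coordinate are both at distance at least of order $\sqrt d$ from equilibrium. Comparing each of them with the equilibrium says nothing before time $\log d$. We show that the static condition nevertheless implies the full estimate \eqref{eq:contr}.

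\subsection{Dimension-free weak Wasserstein contraction}
Let $\Lambda$ be a set of $d$ sites with an integer-valued metric, written $|i-j|$, and closed balls $B_r(j)$. For $\sigma>0$ and a Brownian motion $W$ in $\R^\Lambda$, consider
\begin{equation}\label{eq:sde}
\dd \mathbf X_t=b(\mathbf X_t)\,\dd t+\sigma\,\dd W_t,\qquad b=-\nabla U+g,
\end{equation}
with semigroup $P_t$. We assume that, for some $K,D\ge1$ and $\ell>0$:
\begin{itemize}
\item[$(\mathbf A_0)$] $|B_r(j)|\le K(1+r)^D$ for all $j$ and $r$;
\item[$(\mathbf A_1)$] $U\in C^2(\R^\Lambda)$ and, for all $x$ and $i\ne j$,
\[
K^{-1}|x_i|^\ell-K\le\partial_i^2U(x)\le K(1+|x_i|^\ell),\qquad |\partial_i\partial_jU(x)|\le K\I_{\{|i-j|=1\}};
\]
\item[$(\mathbf A_2)$] $g\in C^1(\R^\Lambda;\R^\Lambda)$ and $|\partial_jg_i|\le K\I_{\{|i-j|\le1\}}$.
\end{itemize}
The constant $K$ may be large, the interactions may have either sign, and any finite range reduces to range one by a change of metric. Put $\|g\|_\infty=\sup_{i,x}|g_i(x)|$ and $K_0=\max_i|\partial_iU(0)|$.

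Fix $\gamma\in(0,1)$ and let $\Pi$ project each coordinate onto $[-\delta^{-\gamma/\ell},\delta^{-\gamma/\ell}]$. The projected Euler scheme with step size $\delta$ is
\begin{equation}\label{eq:pem}
X_{n+1}=T(X_n)+\sigma(W_{(n+1)\delta}-W_{n\delta}),\qquad T(x)=\Pi x+\delta\,b(\Pi x).
\end{equation}
This is the coordinatewise version of the projected scheme in \cite{BH}. Its $n$-step kernel is $P^{(\delta)}_{n\delta}$.

Let $\pi\propto\e^{-2U/\sigma^2}\dd x$. For $A\subset\Lambda$, let $\pi_A^x$ be the law under $\pi$ of the coordinates in $A$, given that the others equal those of $x$. We write $\pi_Af$, $\Ent_A$ and $\Cov_A$ for the corresponding conditional mean, entropy and covariance. The following static condition replaces high diffusivity:
\begin{itemize}
\item[$(\mathbf{LS})$] there is $\rho>0$ such that, for all $A$ and all positive Lipschitz $f$,
\[
\Ent_Af\le\frac{\sigma^2}{4\rho}\sum_{i\in A}\pi_A\big(|\partial_if|^2/f\big).
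\]
\end{itemize}
It is normalized so that it follows from $\nabla^2U\ge\rho$.

\begin{theorem}\label{thm:main}
Assume $(\mathbf A_0)$--$(\mathbf A_2)$ and $(\mathbf{LS})$. Let $p\in[2,\infty)$, $q=p/(p-1)$ and $0<\lambda<2\rho/p$. There are $C,\eta,\varepsilon_0>0$, depending only on $K,D,\ell,\sigma,\rho,p,\lambda$, and $\delta_0>0$, depending also on $K_0,\gamma$, with the following property. If $\|g\|_\infty\le\varepsilon_0$, then \eqref{eq:contr} holds for the SDE \eqref{eq:sde}. If moreover $\delta\le\delta_0$, then for all $n\ge0$, all $\mu,\nu$ and all bounded Lipschitz $f$,
\begin{gather}
\W_p\big(\mu P^{(\delta)}_{n\delta},\nu P^{(\delta)}_{n\delta}\big)\le C\e^{-\lambda n\delta}\,\W_p(\mu,\nu),\label{eq:main}\\
\big|\partial_jP^{(\delta)}_{n\delta}f\big|\le C\e^{-\lambda n\delta}\sum_{i\in\Lambda}\e^{-\eta|i-j|}\big(P^{(\delta)}_{n\delta}|\partial_if|^q\big)^{1/q}\quad\text{a.e.},\qquad j\in\Lambda.\label{eq:grad}
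\end{gather}
\end{theorem}

No constant depends on $d$. The next theorem shows that $(\mathbf{LS})$ is also necessary.

\begin{theorem}\label{thm:equiv}
Assume $(\mathbf A_0)$, $(\mathbf A_1)$ and $g=0$. Let $P^{A,x}_t$ be the semigroup of \eqref{eq:sde} with the coordinates outside $A$ frozen at $x$. The following statements, each understood uniformly in $A$ and $x$, are equivalent:
\begin{itemize}
\item[(a)] $\pi_A^x$ satisfies a Poincar\'e inequality;
\item[(b)] $\pi_A^x$ satisfies a log-Sobolev inequality;
\item[(c)] $P^{A,x}_t$ satisfies \eqref{eq:contr} for each $p\in[2,\infty)$;
\item[(d)] $P^{A,x}_t$ satisfies \eqref{eq:contr} for $p=2$.
\end{itemize}
The constants in each statement are controlled by those in any other and by $K,D,\ell,\sigma,p$ alone.
\end{theorem}

\begin{remark}
(1) The new implication is (b)$\Rightarrow$(c). It is a converse of the Bakry--\'Emery criterion, by which \eqref{eq:contr} with $p=2$, $C=1$ and rate $\rho$ gives the log-Sobolev constant $\rho$. Conversely, $(\mathbf{LS})$ gives back every rate $\lambda<\rho$, at the cost of a prefactor. The bound $\rho$ is optimal in general: $\lambda$ cannot exceed the spectral gap, which tends to $\rho$ for $U=\sum_i(\rho x_i^2/2+\epsilon x_i^4)$ as $\epsilon\downarrow0$.

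(2) Our assumptions and those of \cite{BH} do not contain each other. There the drift need not be local or close to a gradient, but dissipativity may fail only inside a ball of $\R^d$. This excludes even two independent double wells. We do not treat $p=\infty$, nor the tamed scheme of \cite{BH}, whose moments are not bounded uniformly in the initial point.
\end{remark}

\subsection{Application I: the critical diffusivity}
Let $a\ge0$, $J>0$, and let $\Lambda\subset\mathbb Z^D$ be finite, with the $\ell^1$ metric. The lattice Ginzburg--Landau (or $\varphi^4$) equation is \eqref{eq:sde} with $g=0$ and
\begin{equation}\label{eq:GL}
b_i(x)=-x_i^3+ax_i+J\sum_{j\in\Lambda:\,|i-j|=1}x_j .
\end{equation}
Define the susceptibility and the critical diffusivity by
\[
\chi(\sigma)=\sup_\Lambda\max_{i\in\Lambda}\sum_{j\in\Lambda}\pi(x_ix_j),\qquad \sigma_c=\inf\{\sigma>0:\chi(\sigma)<\infty\}.
\]
After the substitution $x=\sqrt\sigma\,y$, Griffiths' inequalities show that $\chi(\sigma)/\sigma$ is non-increasing. Thus $\chi$ is finite above $\sigma_c$ and infinite below it.

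\begin{theorem}\label{thm:GL}
Let $b$ be given by \eqref{eq:GL}.
\begin{itemize}
\item[(i)] If $\chi(\sigma)<\infty$, in particular if $\sigma>\sigma_c$, then $(\mathbf{LS})$ and all conclusions of Theorem \ref{thm:main} hold with constants independent of $\Lambda$.
\item[(ii)] If $\chi(\sigma)=\infty$, in particular if $\sigma<\sigma_c$, then there are no $t>0$ and $\theta<1$ such that $\W_2(\mu P_t,\nu P_t)\le\theta\,\W_2(\mu,\nu)$ for all $\Lambda,\mu,\nu$. Nor can \eqref{eq:main} with $p=2$ hold uniformly in $\Lambda$ and in small $\delta$.
\end{itemize}
\end{theorem}

\begin{remark}
It is classical that $\sigma_c=0$ for $D=1$, so chains contract at every diffusivity. For $D\ge2$ one has $0<\sigma_c<\infty$, and $\sigma_c$ marks the onset of spontaneous magnetization \cite{ABF}. The table places the theorem among the dimension-free results for non-convex interacting systems.
\end{remark}

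\begin{center}
\begin{tabular}{llll}
\toprule
Source&Dynamics&Estimate&Regime\\
\midrule
\cite{Eb}&SDE&$\W_1$ contraction, $\ell^1$ cost&weak interaction\\
\cite{Mo,LMM}&SDE, Euler&$\W_2$ contraction&high diffusivity\\
\cite{BD}&SDE&convergence to equilibrium&$\sigma>\sigma_c$\\
Theorem \ref{thm:GL}&SDE, projected Euler&$\W_p$ contraction, $2\le p<\infty$&$\sigma>\sigma_c$ (sharp)\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Application II: non-asymptotic bounds and the strong law of large numbers}
To obtain order one in the step size, we add:
\begin{itemize}
\item[$(\mathbf A_3)$] $b\in C^2$ and $|\partial_j\partial_kb_i(x)|\le K\big(1+\sum_{i'\in B_1(i)}|x_{i'}|\big)^K$ for all $i,j,k,x$.
\end{itemize}

\begin{theorem}\label{thm:bias}
In the setting of Theorem \ref{thm:main}, let $p=2$, $\|g\|_\infty\le\varepsilon_0$, $\delta\le\delta_0$, and assume $(\mathbf A_3)$. Then \eqref{eq:sde} and \eqref{eq:pem} have unique invariant probability measures $\pi_\infty$ and $\pi^{(\delta)}_\infty$. There are $C,c>0$, independent of $d$ and $\delta$, such that both measures have Poincar\'e constant at most $C$ and
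\begin{equation}\label{eq:bias}
\W_2\big(\mu P^{(\delta)}_{n\delta},\pi_\infty\big)\le C\big(\e^{-\lambda n\delta}\,\W_2(\mu,\pi_\infty)+\delta\sqrt d\,\big).
\end{equation}
If $f$ is $1$-Lipschitz and depends only on the coordinates in $A$, then for every initial point, $u>0$ and $n\ge m:=\lceil1/\delta\rceil$,
\begin{equation}\label{eq:lln}
\PP\bigg(\Big|\frac1n\sum_{k=m}^{m+n-1}f(X_k)-\pi_\infty(f)\Big|>u+C\sqrt{|A|}\Big(\delta+\frac1{n\delta}\Big)\bigg)\le2\e^{-cn\delta u^2}.
\end{equation}
\end{theorem}

\begin{remark}
The factor $\sqrt d$ in \eqref{eq:bias} cannot be improved, since $\W_2^2$ is additive over products. By the Borel--Cantelli lemma, the error in \eqref{eq:lln} is almost surely at most $C(\sqrt{\log n/(n\delta)}+\delta\sqrt{|A|})$ for large $n$. Bias bounds for local observables with little or no dependence on $d$ were studied in \cite{CCNW} for strongly log-concave targets. Here they hold for \eqref{eq:GL} at every $\sigma>\sigma_c$.
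\end{remark}

The proof of Theorem \ref{thm:main} has two parts. Section \ref{sec:crit} shows that contraction follows if a change of one initial coordinate is hard to detect, even for an observer who sees the whole final state and the entire history of the distant coordinates. Section \ref{sec:ent} verifies this property through a decay estimate for conditional entropies. Theorems \ref{thm:equiv} and \ref{thm:GL} are proved in Section \ref{sec:equiv}, and Theorem \ref{thm:bias} in Section \ref{sec:bias}.

By rescaling space we take $\sigma=\sqrt2$ from now on, except in the proof of Theorem \ref{thm:GL}. This leaves $\rho$ unchanged and alters $K$, $K_0$, $g$ and the projection level only by constant factors. Constants $c,C$ depend only on $K,D,\ell,\rho$ and on the exponents and rates under discussion. Constants $C'$ may also depend on $K_0$ and $\gamma$.

\section{A criterion for dimension-free contraction}\label{sec:crit}

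In this section $X_{n+1}=T(X_n)+\xi_{n+1}$, where $\xi_{n+1}=\sqrt2(W_{(n+1)\delta}-W_{n\delta})$, $\delta\le1$, and $T$ is any map satisfying
\begin{itemize}
\item[$(\mathbf H_1)$] $|T_i(x)-T_i(y)|\le|x_i-y_i|+2K\delta\sum_{k\in B_1(i)}|x_k-y_k|$.
\end{itemize}
For positive weights $w$ put $|x|_w^2=\sum_iw_ix_i^2$. By $(\mathbf A_0)$ and $(\mathbf H_1)$,
\begin{equation}\label{eq:speed}
T\text{ is }(1+C\delta)\text{-Lipschitz for }\textstyle\sum_iw_i|x_i|\text{ and for }|x|_w,\quad\text{provided }w_i\le\e^{2|i-k|}w_k\text{ for all }i,k.
\end{equation}
Set $m=\lceil1/\delta\rceil$, $\tau=m\delta\in[1,2]$ and $\sP=P^{(\delta)}_\tau$. Let $(\mathscr F_t)$ be the filtration of $W$, and put
\[
\mathscr H_n^A=\sigma\big(X_k(i):1\le k\le n,\ i\in A\big).
\]
Norms of random variables are taken under $\PP_x$. Wherever $T$ is differentiable, hence for almost every $x$, each bounded Borel function $\Phi$ of $(X_1,\dots,X_n)$ satisfies
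\begin{equation}\label{eq:score}
\partial_j\E_x\Phi=\E_x(S_j\Phi),\qquad S_j:=\langle\partial_jT(x),X_1-T(x)\rangle/(2\delta).
\end{equation}
Our second hypothesis involves constants $C_1,\lambda_1>0$ and integers $L,l_*\ge1$:
\begin{itemize}
\item[$(\mathbf H_2)$] for all $j$, almost all $x$ and $1\le l\le l_*$, the variable
\[
N_{j,l}:=\E_x\big(S_j\,\big|\,\sigma(X_{lm})\vee\mathscr H_{lm}^{\Lambda\setminus B_{Ll}(j)}\big)
\]
satisfies $\|N_{j,l}\|_p\le C_1\e^{-\lambda_1l\tau}$.
\end{itemize}

\begin{theorem}\label{thm:crit}
Let $p\in[2,\infty)$ and $0<\lambda<\lambda_1$. There are $l_*$, $C$ and $\eta\in(0,1/2]$, depending only on $K,D,p,C_1,\lambda_1,L,\lambda$, such that $(\mathbf A_0)$, $(\mathbf H_1)$ and $(\mathbf H_2)$ imply \eqref{eq:main} and \eqref{eq:grad}. Moreover, \eqref{eq:main} holds for the Wasserstein distance built on $|\cdot|_w$ whenever $w_i\le\e^{\eta|i-k|}w_k$ for all $i,k$.
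\end{theorem}

We need three lemmas. The first explains why the distant history is included in $(\mathbf H_2)$: it makes the conditional expectation local.

\begin{lemma}\label{lem:local}
Let $R=Ll$ and $A=B_{R+2}(j)$. Then $N_{j,l}$ is a function of
\begin{equation}\label{eq:O}
O:=\big(X_{lm}|_A,\ (X_k|_{A\setminus B_R(j)})_{1\le k<lm}\big).
\end{equation}
\end{lemma}

\begin{proof}
The density of $(X_1,\dots,X_{lm})$ is a product over sites $i$ of the factors $\prod_k\varphi(X_{k+1}(i)-T_i(X_k))$, where $\varphi$ is a Gaussian density. The factor of site $i$ involves only sites in $B_1(i)$. The conditional expectation integrates out $X_k(i)$ for $i\in B_R(j)$ and $k<lm$. The factors with $i\notin B_{R+1}(j)$ do not contain these variables, so they cancel in Bayes' formula. The remaining factors and $S_j$ involve only sites in $A$.
\end{proof}

\begin{lemma}\label{lem:shift}
There is $V=V(K,D)>0$ such that, for $p'\in(1,\infty)$, every $x$ and every bounded Borel $\Phi(X_1,\dots,X_n)$,
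\[
\limsup_{h\to0}|h|^{-1}\big|\E_{x+he_j}\Phi-\E_x\Phi\big|\le C_{p'}\,\alpha\,\|\Phi\|_{p'}
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\Phi$ is $\mathscr H_n^A$-measurable, $j\notin A$, and $\alpha=\e^{Vn\delta-\dist(j,A)}$;
\item[(b)] $n\ge m$, $\Phi$ does not involve $X_1(j),\dots,X_{m-1}(j)$, and $\alpha=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use coupling by change of measure, as in \cite{ATW}. We construct $Y_k=X_k+\Delta_k$ with $\Delta_0=he_j$, with $\Delta_{k+1}$ measurable for $\mathscr F_{k\delta}$, and with $\Phi(Y)=\Phi(X)$. Then
\[
Y_{k+1}=T(Y_k)+\xi_{k+1}+v_k,\qquad v_k=\Delta_{k+1}-\big(T(Y_k)-T(X_k)\big).
\]
By Girsanov's theorem, $\E_{x+he_j}\Phi=\E_x(\mathcal E\Phi)$, where $\mathcal E=\exp\big(-\sum_k(2\langle v_k,\xi_{k+1}\rangle+|v_k|^2)/(4\delta)\big)$. If
\begin{equation}\label{eq:energy}
\sum_{k<n}|v_k|^2/\delta\le C\alpha^2h^2
\end{equation}
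holds surely, then $\mathcal E-1$ has norm at most $C_{p'}\alpha|h|$ in the dual of $L^{p'}$ for small $h$, and H\"older's inequality concludes.

(a) Take $\Delta_{k+1}=\I_{\Lambda\setminus A}(T(Y_k)-T(X_k))$. By \eqref{eq:speed}, $\sum_i\e^{|i-j|}|\Delta_k(i)|\le\e^{Vk\delta}|h|$. Since $\Delta_k$ vanishes on $A$ and $v_k$ vanishes off $A$, $(\mathbf H_1)$ gives $|v_k|\le C\delta\,\e^{Vk\delta-\dist(j,A)}|h|$. This implies \eqref{eq:energy}.

(b) For $k<m$ take $\Delta_{k+1}=\frac{m-k-1}{m-k}(T_j(Y_k)-T_j(X_k))e_j$, and take $\Delta_k=0$ for $k\ge m$. Then $|\Delta_k|\le(1+2K\delta)^k(1-k/m)|h|$ for $k\le m$. Hence $|v_k|\le C\delta|h|$ for $k<m$, while $v_k=0$ afterwards. Again \eqref{eq:energy} follows.
\end{proof}

\begin{lemma}\label{lem:cov}
If $N\in L^p$ is $\mathscr H^A_{lm}$-measurable and $f$ is bounded and Lipschitz, then
\[
\big|\Cov\big(N,f(X_{lm})\big)\big|\le C\|N\|_p\sum_{k=1}^l\sum_{i\in\Lambda}\kappa(i)\,\big\|\partial_i\sP^{l-k}f(X_{km})\big\|_q,\qquad\kappa(i):=1\wedge\e^{2Vl-\dist(i,A)}.
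\]
\end{lemma}

\begin{proof}
By truncation we may take $N$ bounded. Write $N=\E_xN+\int_0^{l\tau}\langle\zeta_s,\dd W_s\rangle$. We first show that
\begin{equation}\label{eq:zeta}
\Big\|\int_{(k-1)\tau}^{k\tau}|\zeta_s(i)|\,\dd s\Big\|_p\le C\kappa(i)\|N\|_p .
\end{equation}
The bound $C\|N\|_p$ follows from the Burkholder--Davis--Gundy inequality. Now let $i\notin A$ and $s\in((n-1)\delta,n\delta)$, and write $\E_x(N|\mathscr F_{n\delta})=u(X_1,\dots,X_n)$. The coordinate $X_n(i)$ enters $u$ only through the starting point of the future evolution. So $u$ is Lipschitz in this coordinate, and by Lemma \ref{lem:shift}(a) its derivative satisfies
\[
|\partial u|\le C\e^{2Vl-\dist(i,A)}\,\E_x(|N|^p|\mathscr F_{n\delta})^{1/p}.
\]
As $\zeta_s(i)=\sqrt2\,\E_x(\partial u|\mathscr F_s)$, this proves \eqref{eq:zeta}.

Put $F_k=\sP^{l-k}f(X_{km})=\E_x(f(X_{lm})|\mathscr F_{k\tau})$. It is a Lipschitz function of finitely many Brownian increments. Integration by parts with the Malliavin derivative $\mathcal D$ gives
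\[
\Cov\big(N,f(X_{lm})\big)=\sum_{k=1}^l\E_x\Big(F_k\int_{(k-1)\tau}^{k\tau}\langle\zeta_s,\dd W_s\rangle\Big)=\sum_{k=1}^l\E_x\int_{(k-1)\tau}^{k\tau}\langle\zeta_s,\mathcal D_sF_k\rangle\,\dd s .
\]
The chain rule applies because each $X_n$, $n\ge1$, has a density. With \eqref{eq:speed} it yields, for $s\in((k-1)\tau,k\tau)$,
\[
|\mathcal D_sF_k(i')|\le C\sum_i\e^{-2|i-i'|}\,|\partial_i\sP^{l-k}f(X_{km})|.
\]
Now use H\"older's inequality, \eqref{eq:zeta}, and $\sum_{i'}\kappa(i')\e^{-2|i-i'|}\le C\kappa(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Say that a nonnegative matrix $\Gamma$ \emph{controls} $P=P^{(\delta)}_{n\delta}$ if, for all $j$ and all bounded Lipschitz $f$,
\[
|\partial_jPf|\le\sum_i\Gamma_{ji}\,(P|\partial_if|^q)^{1/q}\quad\text{a.e.}
\]
By Minkowski's inequality, a product of controlling matrices controls the product of the kernels. The norm $\|\Gamma\|_\eta=\max_j\sum_i\e^{\eta|i-j|}\Gamma_{ji}$ is submultiplicative.

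Let $l\le l_*$. By \eqref{eq:score}, $\partial_j\sP^lf(x)=\Cov(N_{j,l},f(X_{lm}))$. Put $L'=2V+L+2$ and $\kappa_l(j,i)=1\wedge\e^{L'l-|i-j|}$. Lemmas \ref{lem:local} and \ref{lem:cov} and $(\mathbf H_2)$ give
\[
|\partial_j\sP^lf|\le C\e^{-\lambda_1l\tau}\sum_{k=1}^l\sum_i\kappa_l(j,i)\big(\sP^k|\partial_i\sP^{l-k}f|^q\big)^{1/q}.
\]
By induction, $\sP^l$ is controlled by $\Gamma^{(l)}$, where
\[
\Gamma^{(0)}=\mathrm{Id},\qquad\Gamma^{(l)}=C\e^{-\lambda_1l\tau}\,\kappa_l\sum_{k<l}\Gamma^{(k)} .
\]
For $\eta\le1/2$, $(\mathbf A_0)$ gives $\|\kappa_l\|_\eta\le Cl^D\e^{\eta L'l}$. Let $\lambda_2=(\lambda+\lambda_1)/2$ and choose $\eta$ with $\eta L'<\lambda_1-\lambda_2$. Then $G_l=\|\Gamma^{(l)}\|_\eta$ satisfies $G_l\le C_2\e^{-\lambda_2l\tau}\sum_{k<l}G_k$. Consequently
\[
\sum_{k\le l}G_k\le C_3:=\prod_{k\ge1}\big(1+C_2\e^{-\lambda_2k}\big)<\infty,\qquad G_l\le C_2C_3\,\e^{-\lambda_2l\tau}.
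\]
Neither $C_2$ nor $C_3$ depends on $l_*$. Choose $l_*$ with $C_2C_3\le\e^{(\lambda_2-\lambda)l_*}$, so that $G_{l_*}\le\e^{-\lambda l_*\tau}$. By $(\mathbf H_1)$, a single step is controlled by a matrix of norm at most $1+C\delta$. Splitting $n$ into blocks of $l_*m$ steps and a remainder proves \eqref{eq:grad}.

Let $w$ be as in the statement. Schur's test, followed by Minkowski's inequality (here $q\le2$), turns \eqref{eq:grad} into
\begin{equation}\label{eq:grad2}
|\nabla P^{(\delta)}_{n\delta}f|_{1/w}\le C\e^{-\lambda n\delta}\big(P^{(\delta)}_{n\delta}|\nabla f|_{1/w}^q\big)^{1/q}.
\end{equation}
For $n\ge1$ the right side is continuous, so it bounds the local Lipschitz constant everywhere. We now use Kuwada's duality \cite[Theorem 2.2]{Ku}. It says that, for a kernel on a Euclidean space whose density is continuous in the starting point, $|\nabla Pf|\le M(P|\nabla f|^q)^{1/q}$ holds for all bounded Lipschitz $f$ if and only if $\W_p(\mu P,\nu P)\le M\,\W_p(\mu,\nu)$ for all $\mu,\nu$. Applied with the norm $|\cdot|_w$, it completes the proof.
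\end{proof}

\section{Decay of conditional entropy and proof of Theorem \ref{thm:main}}\label{sec:ent}

Let $Z$ solve $\dd Z_t=-\nabla U(Z_t)\,\dd t+\sqrt2\,\dd W_t$. Fix $j$ and write $B_r=B_r(j)$. Let $H(\cdot|\cdot)$ denote relative entropy. The main estimate says that, after a time independent of $d$, the coordinates near $j$ are close to conditional equilibrium, given all other coordinates and the distant history.

\begin{proposition}\label{prop:ent}
Assume $(\mathbf A_0)$, $(\mathbf A_1)$ and $(\mathbf{LS})$, and let $0<\rho_2<\rho$. For every sufficiently small $\beta>0$, depending only on $K,D,\rho,\rho_2$, there is $C$ with the following property. Let $0\le r<R$ be integers, $t\ge3$ and $0<s_1<\dots<s_n<t$. Let $\mu$ be the law of $(Z_t,(Z_{s_k}|_{\Lambda\setminus B_R})_{k\le n})$, for any initial point. Let $Q$ be the kernel that resamples $Z_t|_{B_r}$ from $\pi_{B_r}^{Z_t}$ and keeps everything else. Then
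\[
H(\mu|\mu Q)\le CR^D\e^{\beta r}\big(\e^{-2\rho_2t}+\e^{-\beta R}\big).
\]
\end{proposition}

Balancing entropy production inside a box against a boundary term goes back to Holley and Stroock \cite{HS}, who worked with marginal entropies. We use conditional entropies, because observations made outside the box leave them unchanged.

By $(\mathbf A_1)$, $U$ is coercive and $\nabla^2U\ge-C$. Let $x^*$ be a minimizer of $U$.

\begin{lemma}\label{lem:Zmom}
For every initial law, $t\ge1$ and $i$, we have $\E|Z_t(i)-x_i^*|^2\le C$. Also, $\pi_A^{x^*}(|x_i-x_i^*|^2)\le C$ for $i\in A$.
\end{lemma}

\begin{proof}
The mean of $|u|^\ell$ over an interval is at least $c$ times the $\ell$-th power of its length. Since $\nabla U(x^*)=0$, $(\mathbf A_1)$ gives
\[
(x_i-x_i^*)\,\partial_iU(x)\ge c|x_i-x_i^*|^{2+\ell}-C\sum_{k\in B_1(i)}|x_k-x_k^*|^2 .
\]
For a deterministic initial point, It\^o's formula and Jensen's inequality show that $u(t)=\max_i\E|Z_t(i)-x^*_i|^2$ satisfies $u'\le-cu^{1+\ell/2}+C$ a.e. Thus $u\le C$ on $[1,\infty)$, whatever $u(0)$ is. For the second claim, apply this to the stationary dynamics on $A$ with the other coordinates frozen at $x^*$.
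\end{proof}

We shall use two standard facts. First,
\begin{equation}\label{eq:dpi}
\partial_k\pi_Af=\pi_A\partial_kf-\Cov_A(f,\partial_kU),\qquad k\notin A .
\end{equation}
Second, if $\pi_A^x$ has log-Sobolev constant $\rho$, then Herbst's argument and the entropy inequality (see \cite[Chapter 5]{BGL}) give, for $F$ Lipschitz in the coordinates in $A$,
\begin{equation}\label{eq:T1}
\Cov_A(f,F)^2\le2\rho^{-1}\,\mathrm{Lip}_A(F)^2\;\pi_Af\;\Ent_Af .
\end{equation}
Take $F=\sum_{k\notin A}v_k\partial_kU$ with $|v|=1$. The off-diagonal part of $\nabla^2U$ has bounded operator norm, so under $(\mathbf{LS})$
\begin{equation}\label{eq:covU}
\sum_{k\notin A}\Cov_A(f,\partial_kU)^2\le C\,\pi_Af\;\Ent_Af .
\end{equation}
Only sites adjacent to $A$ contribute to this sum.

\begin{proof}[Proof of Proposition \ref{prop:ent}]
\emph{Step 1: regularized observations.}
Let $\mathscr A$ be the class of bounded Lipschitz functions with positive infimum. It is preserved by the semigroup of $Z$, since $\nabla^2U\ge-C$. It is also preserved by each $\pi_A$, by \eqref{eq:dpi} and \eqref{eq:covU}.

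Suppose that $Z_0$ has a $\pi$-density in $\mathscr A$. Let $(\phi_y)\subset\mathscr A$ be a finite partition of unity on $\R^{\Lambda\setminus B_R}$, indexed by points $y$ of that space. At time $s_k$ we record, in place of $Z_{s_k}|_{\Lambda\setminus B_R}$, a label equal to $y$ with probability $\phi_y(Z_{s_k})$. It suffices to treat this setting. Indeed, we may let the initial law tend to a Dirac mass, and let $\sum_y\phi_y(z)\delta_y\to\delta_z$ locally uniformly in $z$. Then $\mu$ and $\mu Q$ converge weakly, because $Q$ is Feller, and relative entropy is jointly lower semicontinuous.

For a list $\mathbf y$ of labels recorded up to time $s$, let $f=f_s^{\mathbf y}$ be the $\pi$-density of $\PP(Z_s\in\cdot\,,\ \text{labels}=\mathbf y)$. By reversibility, $f$ evolves under the semigroup of $Z$ between observations. At an observation it splits into the functions $f\phi_y$. So it stays in $\mathscr A$. For $0\le r\le R$ define
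\[
H_r(s)=\sum_{\mathbf y}\pi(\Ent_{B_r}f),\qquad I_r(s)=\sum_{\mathbf y}\sum_{k\in B_r}\pi\big(|\partial_kf|^2/f\big).
\]
Then $H_r(t)=H(\mu|\mu Q)$, and $2\rho H_r\le I_r$ by $(\mathbf{LS})$. Since $\Ent_{B_r}(f\phi_y)=\phi_y\Ent_{B_r}f$, the function $H_r$ does not jump at observation times. Between them, $f$ is differentiable in $L^2(\pi)$ and lies in the domain of the generator, so
\begin{equation}\label{eq:dH}
H_r'=-\sum_{\mathbf y}\sum_{k\in\Lambda}\pi\Big(\partial_kf\;\partial_k\log\frac f{\pi_{B_r}f}\Big).
\end{equation}

\emph{Step 2: absorbing the boundary terms.}
Let $B=B_r$ with $r<R$. The sites $k\in B$ contribute $-I_r$ to \eqref{eq:dH}. By \eqref{eq:dpi}, a site $k\notin B$ contributes, for each $\mathbf y$,
\[
-\pi\Big(\frac{|\partial_kf|^2}f\Big)+\pi\Big(\frac{(\pi_B\partial_kf)^2}{\pi_Bf}\Big)-\pi\Big(\frac{\pi_B\partial_kf\;\Cov_B(f,\partial_kU)}{\pi_Bf}\Big).
\]
The first two terms have a nonpositive sum, by the Cauchy--Schwarz inequality. The third vanishes unless $k\in B_{r+1}$. Hence \eqref{eq:covU} gives, for any $\theta\in(0,1/2)$,
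\[
H_r'\le-I_r+C\sqrt{H_r\,(I_{r+1}-I_r)}\le-(1-\theta)I_r+C_\theta(I_{r+1}-I_r).
\]
Summation by parts shows that
\[
\sum_{r<R}\e^{-\beta r}(I_{r+1}-I_r)\le(\e^\beta-1)\sum_{r<R}\e^{-\beta r}I_r+\e^{-\beta(R-1)}I_R .
\]
Choose $\theta$ with $(1-2\theta)\rho=\rho_2$, and require $C_\theta(\e^\beta-1)\le\theta$. Then $\mathcal H=\sum_{r<R}\e^{-\beta r}H_r$ satisfies
\begin{equation}\label{eq:calH}
\mathcal H'\le-2\rho_2\mathcal H+C\e^{-\beta R}I_R .
\end{equation}

\emph{Step 3: a rough bound on $I_R$.}
Now let $B=B_R$, $\nu=\pi_B^{x^*}$ and $\psi(x)=\log\frac{\dd\pi_B^x}{\dd\nu}(x|_B)$. We have
\[
|\partial_k\psi|\le K\sum_{i\in B_1(k)}|x_i-x_i^*|\quad(k\in B),\qquad\partial_k\psi=\pi_B\partial_kU-\partial_kU\quad(k\notin B).
\]
In particular, $\psi$ belongs to the Sobolev space $H^1(\pi)$. Let $\hat\mu$ be the conditional law of $Z_s|_B$ given $Z_s|_{\Lambda\setminus B}$ and the labels. The associated conditional mean is $\hat\E F=\pi_B(fF)/\pi_Bf$. The function
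\[
\tilde H:=\E\,H(\hat\mu|\nu)=H_R+\E\,\psi(Z_s)
\]
is nonnegative and continuous in time. With $\alpha_k=\partial_k\log f$, we get as in \eqref{eq:dH}
\[
\tilde H'=-\sum_k\E\Big(\alpha_k\,\partial_k\Big(\log\frac f{\pi_Bf}+\psi\Big)\Big).
\]
Let $s\ge1$. By Lemma \ref{lem:Zmom}, a site $k\in B$ contributes at most $-\frac12\E\alpha_k^2+C$. For $k\notin B$, \eqref{eq:dpi} gives
\[
\partial_k\Big(\log\frac f{\pi_Bf}+\psi\Big)=(\alpha_k-\hat\E\alpha_k)-(\partial_kU-\hat\E\partial_kU).
\]
This has conditional mean zero, so the site contributes at most $\frac14\E|\partial_kU-\hat\E\partial_kU|^2$. The latter vanishes unless $k\in B_{R+1}$. It is at most $C$, by Lemma \ref{lem:Zmom} and comparison with the value of $\partial_kU$ when $x|_B$ is replaced by $x^*|_B$. Therefore
\begin{equation}\label{eq:tH}
\tilde H'\le-\tfrac12I_R+CR^D,\qquad s\ge1 .
\end{equation}
As $\nabla^2U\ge-C$, the HWI inequality \cite{OV} gives
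\[
H(\hat\mu|\nu)\le\W_2(\hat\mu,\nu)\Big(\hat\E\sum_{k\in B}|\alpha_k+\partial_k\psi|^2\Big)^{1/2}+C\,\W_2(\hat\mu,\nu)^2 .
\]
By Lemma \ref{lem:Zmom}, $\E\,\W_2(\hat\mu,\nu)^2\le CR^D$. Hence $\tilde H\le C\sqrt{R^DI_R}+CR^D$. Together with \eqref{eq:tH}, this shows that $h=\tilde H/R^D$ satisfies $h'\le-ch^2+C$ for $s\ge1$. So $h\le C$ for $s\ge2$, and integrating \eqref{eq:tH} yields
\begin{equation}\label{eq:IR}
\int_s^{s+1}I_R(u)\,\dd u\le CR^D,\qquad s\ge2 .
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{eq:IR} and $2\rho H_r\le I_R$, some $s_0\in[2,3]$ satisfies $\mathcal H(s_0)\le CR^D$. Integrate \eqref{eq:calH} from $s_0$ to $t$, use \eqref{eq:IR} again, and note that $H_r\le\e^{\beta r}\mathcal H$.
\end{proof}

We now turn to the scheme \eqref{eq:pem}, with $\|g\|_\infty\le1$. Write $b^{(\delta)}=(T-\mathrm{Id})/\delta$. For fixed $\Lambda$, the scheme converges in probability to the solution of \eqref{eq:sde} as $\delta\to0$. Indeed, that solution does not explode, and inside any fixed ball \eqref{eq:pem} is, for small $\delta$, the Euler scheme of a Lipschitz drift.

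\begin{lemma}\label{lem:scheme}
There is $\delta_1>0$, independent of $d$, such that for $\delta\le\delta_1$ the map $T$ satisfies $(\mathbf H_1)$ and
\begin{gather}
|b_i^{(\delta)}(x)-b_i(x)|\le C'\delta\Big(1+\sum_{k\in B_1(i)}|x_k|\Big)^{1+\ell+2\ell/\gamma},\label{eq:cons}\\
\sup_x\ \sup_{n\ge m}\ \max_i\ \E_x|X_n(i)|^{p'}\le C'_{p'},\qquad p'\ge2.\label{eq:mom}
\end{gather}
\end{lemma}

\begin{proof}
On the range of $\Pi$ we have $\delta|x_i|^\ell\le C\delta^{1-\gamma}$. So $0\le1+\delta\partial_ib_i\le1+2K\delta$ there when $\delta$ is small, and $(\mathbf H_1)$ follows.

The left side of \eqref{eq:cons} is at most $C'\delta^{-1}(1+\sum_{k\in B_1(i)}|x_k|)^{1+\ell}$. It vanishes unless $\Pi$ moves some coordinate $k\in B_1(i)$, and in that case $1\le C'\delta^2|x_k|^{2\ell/\gamma}$. This proves \eqref{eq:cons}.

Let $\bar x=\Pi x$. Integrating $\partial_ib_i$ in the $i$-th coordinate from $0$ to $\bar x_i$ gives
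\[
|T_i(x)|\le|\bar x_i|\big(1-c\delta|\bar x_i|^\ell\big)+C'\delta\Big(1+\sum_{k\in B_1(i)}|\bar x_k|\Big).
\]
If $\bar x_i$ is random with $L^{p'}$ norm $u$, Jensen's inequality bounds the norm of the first term by $u(1-c\delta u^\ell/p')$. For small $\delta$, this bound increases with $u$ up to the projection level. Put $u_n=\max_i\|(\Pi X_n)(i)\|_{p'}$. We use the inequality $\|Y+\xi\|_{p'}^2\le\|Y\|_{p'}^2+(p'-1)\|\xi\|_{p'}^2$, valid when $\E(\xi|Y)=0$ \cite{Ri}. It gives
\[
u_{n+1}^2\le\max_i\|X_{n+1}(i)\|_{p'}^2\le u_n^2-c\delta u_n^{2+\ell}+C'\delta .
\]
While $u_n$ is above a constant threshold, this implies $u_{n+1}^{-\ell}\ge u_n^{-\ell}+c\delta$. Below the threshold, $u_n^2$ grows by at most $C'\delta$ in one step. Hence $u_n\le C'$ for $n\delta\ge1/2$, and \eqref{eq:mom} follows when $\delta\le1/2$.
\end{proof}

Interpolate the scheme by $\dd\hat X_s=b^{(\delta)}(X_{\lfloor s/\delta\rfloor})\,\dd s+\sqrt2\,\dd W_s$. Let $\mathsf H_{A,t}(z)$ be the relative entropy of the law of $(\hat X_s|_A)_{s\le t}$ with respect to that of $(Z_s|_A)_{s\le t}$, both started at $z$.

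\begin{lemma}\label{lem:compare}
For $\delta\le\delta_1$ and all $x$, we have $\E_x\mathsf H_{A,t}(X_m)\le C|A|\e^{Ct}\big(\|g\|_\infty^2+C'\delta\big)$.
\end{lemma}

\begin{proof}
Put $v_s=b^{(\delta)}(X_{\lfloor s/\delta\rfloor})+\nabla U(\hat X_s)$ and $w_i=\e^{-\dist(i,A)}$. Define $Y$, started at $z$, by $Y=\hat X$ on $A$ and
\[
\dd Y_s(i)=-\partial_iU(Y_s)\,\dd s+\sqrt2\,\dd W_s(i),\qquad i\notin A.
\]
By $(\mathbf A_1)$, $\frac{\dd}{\dd s}|\hat X-Y|_w^2\le C|\hat X-Y|_w^2+|v|_w^2$. The process $Y$ solves the equation of $Z$ with the additional drift $\tilde v=\I_A(v+\nabla U(Y)-\nabla U(\hat X))$. Since $Y=\hat X$ on $A$, only off-diagonal entries of $\nabla^2U$ enter, and $|\tilde v|^2\le C(|v|_w^2+|\hat X-Y|_w^2)$. Girsanov's theorem, with the usual localization, and Gronwall's lemma give
\[
\mathsf H_{A,t}(z)\le\frac14\,\E_z\int_0^t|\tilde v_s|^2\,\dd s\le C\e^{Ct}\int_0^t\E_z|v_s|_w^2\,\dd s .
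\]
By Lemma \ref{lem:scheme} and $(\mathbf A_1)$, $\E_x|v_s(i)|^2\le2\|g\|_\infty^2+C'\delta$ for $s\ge\tau$. Take $z=X_m$, and use the Markov property and $\sum_iw_i\le C|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify $(\mathbf H_2)$. Choose $\rho_1<\rho_2<\rho$ and $\lambda_1$ with $\lambda<\lambda_1<2\rho_1/p$. Next choose, in this order, an integer $L_0\ge2V+4\rho$, a value $\beta\le(\rho_2-\rho_1)/L_0$ allowed in Proposition \ref{prop:ent}, and an integer $L>L_0$ with $\beta L\ge4\rho$. Fix $j$, $l$ and a point $x$ at which $T$ is differentiable. Put $r=L_0l$, $R=Ll$, $A=B_{R+2}$ and $N=N_{j,l}$, and let $O$ be as in \eqref{eq:O}.

Let $M$ be the conditional expectation of $S_j$ given all coordinates of $X_1,\dots,X_{lm}$ except $X_1(j),\dots,X_{m-1}(j)$. By the Markov property, $M$ is $\mathscr F_\tau$-measurable. By Lemma \ref{lem:shift}(b) and duality, $\|M\|_{p'}\le C_{p'}$ for every $p'<\infty$. By Lemma \ref{lem:local},
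\[
N=\E_x(M|O)=N_+-N_-,\qquad N_\pm:=\E_x(M^\pm|O).
\]
In particular $\|N\|_p\le C$, which settles $l\le3$. Assume $l\ge4$ and put $t=(l-1)\tau$.

For finite measures let $\mathsf h^2(\mu,\nu)=\int(\sqrt{\dd\mu}-\sqrt{\dd\nu})^2$. This quantity is jointly convex and homogeneous, and it decreases under Markov kernels. It is at most $\|\mu-\nu\|_{\rm var}$ and, for probability measures, at most $2\wedge H(\mu|\nu)$. The kernel $Q$ of Proposition \ref{prop:ent} reads only coordinates in $B_{r+1}$, so it acts on the state space of $O$.

Let $\mu_\omega$ be the law of $O$ given $\mathscr F_\tau$. Let $\mu'_\omega$ be the same law when the scheme is replaced by $Z$ after time $\tau$. Proposition \ref{prop:ent} and the choice of parameters give $\mathsf h^2(\mu_\omega',\mu_\omega'Q)\le C\e^{-2\rho_1l\tau}$. Also $\mathsf h^2(\mu_\omega,\mu'_\omega)\le2\wedge\mathsf H_{A,t}(X_m)$. By the triangle inequality,
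\[
\mathsf h^2(\mu_\omega,\mu_\omega Q)\le C\e^{-2\rho_1l\tau}+8\big(2\wedge\mathsf H_{A,t}(X_m)\big).
\]
The measures $\mu_\pm=\E_x(M^\pm\mu_\omega)$ have densities $N_\pm$ with respect to the law of $O$. Convexity and the Cauchy--Schwarz inequality give
\[
\mathsf h^2(\mu_\pm,\mu_\pm Q)\le C\big(\e^{-2\rho_1l\tau}+\epsilon_l\big),\qquad\epsilon_l:=\big(\E_x\mathsf H_{A,t}(X_m)\big)^{1/2}.
\]
For every bounded $\Phi$, the variable $(Q\Phi)(O)$ is $\mathscr H_{lm}^{\Lambda\setminus B_r}$-measurable. So \eqref{eq:score} and Lemma \ref{lem:shift}(a) yield
\[
\mathsf h^2(\mu_+Q,\mu_-Q)\le\sup_{|\Phi|\le1}\big|\E_x\big(S_j\,(Q\Phi)(O)\big)\big|\le C\e^{Vl\tau-r}\le C\e^{-2\rho_1l\tau}.
\]
Combining the last two bounds,
\[
\big\|\sqrt{N_+}-\sqrt{N_-}\big\|_2^2=\mathsf h^2(\mu_+,\mu_-)\le C\big(\e^{-2\rho_1l\tau}+\epsilon_l\big).
\]
Let $\theta=\lambda_1/\rho_1<2/p$. Then $|N|\le|\sqrt{N_+}-\sqrt{N_-}|^\theta(\sqrt{N_+}+\sqrt{N_-})^{2-\theta}$, and the last factor has bounded moments of every order. H\"older's inequality gives
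\begin{equation}\label{eq:Nfinal}
\|N\|_p\le C_4\big(\e^{-2\rho_1l\tau}+\epsilon_l\big)^{\theta/2},
\end{equation}
where $C_4$ does not depend on $l$, $K_0$, $\gamma$ or $\delta$.

Take $C_1\ge2C_4$ large enough to cover $l\le3$, and let $l_*$ be given by Theorem \ref{thm:crit}. By Lemma \ref{lem:compare}, we can now choose $\varepsilon_0\le1$ and $\delta_0\le\delta_1$ so that $\epsilon_l\le\e^{-4\rho_1l_*}$ for all $4\le l\le l_*$. Only $\delta_0$ depends on $K_0$ and $\gamma$. Then \eqref{eq:Nfinal} gives $(\mathbf H_2)$, and Theorem \ref{thm:crit} gives \eqref{eq:main} and \eqref{eq:grad}. Finally, let $\delta\to0$ and $n\delta\to t$ with $\Lambda$ fixed. Since $\W_p$ is weakly lower semicontinuous, \eqref{eq:contr} follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:equiv} and \ref{thm:GL}}\label{sec:equiv}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
(b)$\Rightarrow$(c). Freezing coordinates preserves $(\mathbf A_0)$, $(\mathbf A_1)$ and $(\mathbf{LS})$. It changes $K_0$, but the constants for the SDE in Theorem \ref{thm:main} do not depend on $K_0$.

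(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(a). By \cite{Ku}, contraction gives $|\nabla P_t^{A,x}f|^2\le C^2\e^{-2\lambda t}P_t^{A,x}|\nabla f|^2$. Hence
\[
\Var_{\pi_A^x}f=2\int_0^\infty\pi_A^x\big(|\nabla P_t^{A,x}f|^2\big)\,\dd t\le C^2\lambda^{-1}\pi_A^x(|\nabla f|^2).
\]

(a)$\Rightarrow$(b). This is the martingale method of Lu and Yau \cite{LY}, used for unbounded spins in \cite{Yo}. We include the argument to cover our class of potentials. Constants now depend on the Poincar\'e constant in place of $\rho$. As freezing preserves the hypotheses, it suffices to treat $\pi$. We need three preliminary facts.

First, for $k,k'\notin A$,
\begin{equation}\label{eq:decay}
|\Cov_A(\partial_kU,\partial_{k'}U)|\le C\e^{-c|k-k'|}.
\end{equation}
To see this, put $F=\partial_kU$ and $G=\partial_{k'}U$, and write
\[
\Cov_A(F,G)=\Cov_A(F,P_t^{A,x}G)+\int_0^t\sum_{i\in A}\pi_A\big(\partial_iF\,\partial_iP_s^{A,x}G\big)\,\dd s .
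\]
By (a), the first term is $O(\e^{-ct})$. Synchronous coupling in a weighted $\ell^1$ norm gives $|\partial_iP_s^{A,x}G|\le C\e^{Cs-|i-k'|}$, so the second is $O(\e^{Ct-|k-k'|})$. Take $t$ to be a small multiple of $|k-k'|$.

Second, $\pi_A^x$ has log-Sobolev constant at least $c/|A|$. Indeed, by $(\mathbf A_1)$ we can write $\pi_A^x=\e^\Psi\nu$. Here $\nu$ is a probability measure with a $1$-strongly convex potential, and $\Psi$ is a sum of convex Lipschitz functions of single coordinates, so that $|\nabla\Psi|^2\le C|A|$. For a probability measure $\mu=f\pi_A^x$, the entropy inequality, Herbst's bound and the Bakry--\'Emery inequality for $\nu$ give
\[
H(\mu|\pi_A^x)\le2H(\mu|\nu)+\log\big(\nu(\e^{-\Psi})\,\nu(\e^{\Psi})\big)\le2\pi_A^x(|\nabla f|^2/f)+C|A| .
\]
Rothaus' lemma \cite[Section 5.1]{BGL} and (a) remove the additive term, at the cost of a factor $C|A|$.

Third, for $k\notin A$, the marginal of $x_k$ under $\pi^x_{A\cup\{k\}}$ has a potential with second derivative
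\[
\pi_A\partial_k^2U-\Cov_A(\partial_kU,\partial_kU)\ge K^{-1}|x_k|^\ell-C .
\]
It is thus a bounded perturbation of a strongly log-concave law, and has log-Sobolev constant at least $c$.

Now let $k\notin A$, $A_r=A\cap B_r(k)$ and $F_r=\pi_{A_r}\partial_kU$. Then
\[
\Cov_A(f,\partial_kU)=\sum_{r\ge1}\pi_A\Cov_{A_r}(f,F_{r-1}).
\]
By \eqref{eq:dpi} and \eqref{eq:decay}, $\mathrm{Lip}_{A_r}(F_{r-1})\le C\e^{-cr}$. Apply \eqref{eq:T1} and the log-Sobolev inequality on $A_r$, both with the constant from the second fact, which costs only powers of $r$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:LY}
\Cov_A(f,\partial_kU)^2\le C\,\pi_Af\,\sum_i\e^{-c|i-k|}\,\pi_A\big(|\partial_if|^2/f\big).
\end{equation}
Number the sites $1,\dots,d$ and put $f_k=\pi_{\{1,\dots,k-1\}}f$. The third fact, \eqref{eq:dpi} and \eqref{eq:LY} yield
\[
\Ent_\pi f=\sum_k\pi\big(\Ent_{\{1,\dots,k\}}f_k\big)\le C\sum_k\pi\big(|\partial_kf_k|^2/f_k\big)\le C\,\pi\big(|\nabla f|^2/f\big).\qedhere
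\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
(i) Assumptions $(\mathbf A_0)$ and $(\mathbf A_1)$ hold with $\ell=2$, uniformly in $\Lambda$. Each $\pi_A^x$ is a ferromagnetic $\varphi^4$ measure $\nu$ with an external field. We use two known results on such measures, both from \cite[Section 2]{BD}.
\begin{itemize}
\item In any external field, the covariances of the coordinates are nonnegative and at most their values at zero field. This is the inequality of Ding, Song and Sun \cite{DSS}.
\item Suppose that, for every $h$, the covariance matrix of the probability measure proportional to $\e^{\langle h,x\rangle-|x|^2/(2s)}\nu(\dd x)$ has norm at most $\chi_s$. Then $\Ent_\nu f\le\frac\Theta2\,\nu(|\nabla f|^2/f)$, with
\[
\Theta=\int_0^\infty\exp\Big(-2\int_0^t\Big(\frac1s-\frac{\chi_s}{s^2}\Big)\dd s\Big)\dd t .
\]
\end{itemize}
The second result is deduced in \cite{BD}, for $\nu$ with zero field, from the Hessian criterion of \cite{BB}. A field only translates the renormalized potentials and adds an affine function to them. Their Hessian bounds, and hence the conclusion, are unchanged.

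By the first result and Griffiths' inequalities, we may take $\chi_s=\chi(\sigma)$ for any $s$. With $C_0=2(a+2DJ)/\sigma^2$, the Brascamp--Lieb inequality allows $\chi_s=s/(1-C_0s)$ for $s\le1/(2C_0)$. With these choices, the outer integrand in $\Theta$ is bounded near $0$ and is $O(t^{-2})$ at infinity. So $(\mathbf{LS})$ holds uniformly in $\Lambda$, and Theorem \ref{thm:main} applies.

(ii) Suppose that such $t$ and $\theta$ exist. Synchronous coupling gives $\W_2(\mu P_s,\nu P_s)\le\e^{(a+2DJ)s}\,\W_2(\mu,\nu)$, so \eqref{eq:contr} holds with $p=2$, uniformly in $\Lambda$. As in (d)$\Rightarrow$(a), $\pi$ then satisfies a uniform Poincar\'e inequality. Applied to $\sum_ix_i$, it gives $\sum_{i,j}\pi(x_ix_j)\le C|\Lambda|$.

By Griffiths' inequalities, $\pi(x_ix_j)$ is nonnegative and increases with $\Lambda$. Fix a finite set $\Lambda_0$ and $i_0\in\Lambda_0$. If $\Lambda$ is a large cube, all but a vanishing fraction of its sites $i$ satisfy $\Lambda_0-i_0+i\subset\Lambda$. It follows that $\chi(\sigma)\le C$, a contradiction. The claim for the scheme follows by letting $\delta\to0$.
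\end{proof}

\section{Proof of Theorem \ref{thm:bias}}\label{sec:bias}

By Fatou's lemma, \eqref{eq:mom} also holds for the SDE at times $t\ge2$. So every invariant measure of either process has coordinate moments bounded uniformly in $d$ and $\delta$. Existence and uniqueness now follow from Theorem \ref{thm:main} and Banach's fixed point theorem.

The Gaussian Poincar\'e inequality for one step and \eqref{eq:grad2} give
\[
\Var_{\pi^{(\delta)}_\infty}f\le2\delta\sum_{n\ge0}\pi_\infty^{(\delta)}\big(|\nabla P^{(\delta)}_{n\delta}f|^2\big)\le C\,\pi_\infty^{(\delta)}(|\nabla f|^2).
\]
This passes to $\pi_\infty$ as $\delta\to0$, by \eqref{eq:wbias} below.

For the bias we combine contraction with a finite-time error bound, as in \cite{BH}. Let $w$ be a weight as in Theorem \ref{thm:crit}, with associated distance $\W_{2,w}$. Let $\mathbf X$ be the stationary solution of \eqref{eq:sde}, and run the scheme from $X_0=\mathbf X_0$ with the same noise. Then
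\[
\mathbf X_{(n+1)\delta}=T(\mathbf X_{n\delta})+\xi_{n+1}+r_n,\qquad r_n=\int_{n\delta}^{(n+1)\delta}\big(b(\mathbf X_s)-b^{(\delta)}(\mathbf X_{n\delta})\big)\,\dd s .
\]
It\^o's formula, $(\mathbf A_3)$, \eqref{eq:cons} and the moment bounds give
\[
\|r_n(i)\|_2\le C'\delta^{3/2},\qquad\|\E(r_n(i)|\mathscr F_{n\delta})\|_2\le C'\delta^2.
\]
By \eqref{eq:speed}, the error $E_n=\E|\mathbf X_{n\delta}-X_n|_w^2$ therefore satisfies
\[
E_{n+1}\le(1+C\delta)E_n+\delta^{-1}\E\big|\E(r_n|\mathscr F_{n\delta})\big|_w^2+\E|r_n|_w^2\le(1+C\delta)E_n+C'\delta^3\sum_iw_i .
\]
Choose $n_0$ with $n_0\delta\le C$ such that $P^{(\delta)}_{n_0\delta}$ contracts $\W_{2,w}$ by the factor $1/2$. The triangle inequality gives
\begin{equation}\label{eq:wbias}
\W_{2,w}\big(\pi_\infty,\pi_\infty^{(\delta)}\big)\le2\,\W_{2,w}\big(\pi_\infty,\pi_\infty P^{(\delta)}_{n_0\delta}\big)\le2E_{n_0}^{1/2}\le C'\delta\Big(\sum_iw_i\Big)^{1/2}.
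\end{equation}
Taking $w\equiv1$ and using \eqref{eq:main} proves \eqref{eq:bias}.

For \eqref{eq:lln}, take $w_i=\e^{-\eta\dist(i,A)}$. Then $\sum_iw_i\le C|A|$, and $f$ is $1$-Lipschitz for $|\cdot|_w$. The weighted contraction, \eqref{eq:mom} and \eqref{eq:wbias} give
\[
|\E_xf(X_k)-\pi_\infty(f)|\le C'\sqrt{|A|}\,\big(\e^{-\lambda(k-m)\delta}+\delta\big),\qquad k\ge m .
\]
Averaging over $k$ produces the deterministic term in \eqref{eq:lln}.

By \eqref{eq:grad2}, $\sum_{k\ge0}\mathrm{Lip}(P^{(\delta)}_{k\delta}f)\le C/\delta$. The Doob martingale of $\sum_{k=m}^{m+n-1}f(X_k)$ has at most $2n$ increments. Conditionally on the past, each is a centered $(C/\delta)$-Lipschitz function of a Gaussian vector with covariance $2\delta\,\mathrm{Id}$. By Gaussian concentration, the centered sum is sub-Gaussian with variance parameter $Cn/\delta$. This proves \eqref{eq:lln}.\qed

\end{document}
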